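\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Detection Bounds for Anisotropic Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the dense random graph obtained by thresholding the inner products of $n$ independent Gaussian vectors whose covariance has spectrum $\alpha$. Eldan and Mikulincer showed that it can be told apart from an Erd\H os-R\'enyi graph when $(\norm{\alpha}_2/\norm{\alpha}_3)^6\ll n^3$, and that it cannot when $(\norm{\alpha}_2/\norm{\alpha}_4)^4\gg n^3$. We give a short, self-contained proof of both statements, with error bounds that hold for every $\alpha$. A first order Taylor expansion of a two-dimensional Gaussian density takes the place of their Fourier analysis, and a resampling step takes the place of their smallest eigenvalue estimates. As a supplement, we obtain a short proof of the sharp threshold of Brennan, Bresler and Huang.
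\end{abstract}
\centerline{\emph{Keywords:} random geometric graphs, signed cycles, Wishart matrices, total variation}

\section{Introduction}
This note returns to the theorem of Eldan and Mikulincer \cite{EM20} on detecting anisotropic geometry in a random graph. Its contribution is an elementary proof of that theorem.

In a latent space model of a network, each vertex carries a list of hidden features, and similar vertices are joined. The features need not be equally important. To model this, fix a non-zero vector $\alpha\in[0,\infty)^d$, put $D_\alpha=\mathrm{diag}(\alpha)$, and draw $X_1,\dots,X_n$ independently from $\mathcal N(0,D_\alpha)$. The graph $G(n,p,\alpha)$ has vertices $1,\dots,n$, and its edges are the pairs $i\neq j$ with $\langle X_i,X_j\rangle\geq t_{p,\alpha}$. The threshold $t_{p,\alpha}$ is chosen to give each edge probability $p$. Having seen a single graph $G$, we wish to decide between
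$$H_0: G\sim G(n,p)\qquad\text{and}\qquad H_1: G\sim G(n,p,\alpha),$$
where $G(n,p)$ is the Erd\H os-R\'enyi graph. How well this can be done is measured by the total variation distance $\TV$ between the two laws. Throughout, $p$ is fixed, while $d$ and $\alpha$ may vary with $n$.

\subsection{Previous work}
For points on a sphere, Bubeck, Ding, Eldan and R\'acz \cite{BDER16} located the threshold for detection at $d\asymp n^3$, and introduced the signed triangle statistic which attains it. The anisotropic result, which we reprove, is \cite[Theorem 2]{EM20}.

\begin{theorem}[Eldan and Mikulincer]\label{thm: main}
Fix $p\in(0,1)$.

\noindent(a) If $\left(\frac{\norm{\alpha}_2}{\norm{\alpha}_3}\right)^6/n^3\to0$, then $\TV(G(n,p),G(n,p,\alpha))\to1$.

\noindent(b) If $\left(\frac{\norm{\alpha}_2}{\norm{\alpha}_4}\right)^4/n^3\to\infty$, then $\TV(G(n,p),G(n,p,\alpha))\to0$.
\end{theorem}

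The longest part of \cite{EM20} estimates the probability of a triangle, for use in (a). This probability is written as a principal value integral of a characteristic function on $\RR^3$. The integral is then bounded region by region, first for $p=\frac12$ and afterwards for general $p$, assuming that $\norm{\alpha}_2/\norm{\alpha}_\infty$ is large. Part (b) is proved by the entropy method of Bubeck and Ganguly \cite{BG18}. It leads to an expected log-determinant, which is controlled by nets on the sphere, Bernstein's inequality and a small ball estimate.

Brennan, Bresler and Huang \cite{BBH24} later proved the conjecture of \cite{EM20} that the condition in (a) is sharp. They quote (a), and they use the entropy bound behind (b) as an input. We know of no proof of either part for general $\alpha$ that does not pass through \cite{EM20}. For kernels on the sphere, Mao, Wu and Xu \cite{MWX26} give a streamlined analysis of signed triangles, in terms of the traces of the third and fourth powers of the kernel operator. There the operator is diagonalized by spherical harmonics, which are not available for general $\alpha$.

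\subsection{Main results and ideas}
Both halves of our proof start from one fact: given some of the latent vectors, their inner products with a new vector are exactly Gaussian, with a covariance whose mean square distance from a multiple of the identity is explicit.

Let $G$ have adjacency matrix $A$. For a cycle $\Gamma$ in the complete graph on the same vertices, put $\chi_\Gamma=\prod_{ij\in\Gamma}(A_{ij}-p)$. Let $\tau_\ell(G)$ be the average of $\chi_\Gamma$ over all cycles of length $\ell$. Theorem \ref{thm: main}(a) is contained in the following bound.

\begin{theorem}\label{thm: cycles}
For each $p\in(0,1)$ there is a constant $C_p$ such that, for all $n\geq4$ and all $\alpha$,
$$\max_{\ell\in\{3,4\}}\TV\big(\tau_\ell(G(n,p)),\tau_\ell(G(n,p,\alpha))\big)\geq1-\frac{C_p}{n}\left(\frac{\norm{\alpha}_2}{\norm{\alpha}_3}\right)^2.$$
\end{theorem}

To prove it, we condition on two vertices of a triangle and integrate out the third. The result is a function of a $2\times2$ covariance matrix. This function already appears in \cite{EM20}, where it serves only to bound a variance. Our main observation is that its first order Taylor expansion gives the mean as well, so the joint law of three inner products is never needed. The error in the expansion is at most a constant times the mean of a signed four-cycle. Hence, whenever the error is large enough to spoil the estimate for triangles, four-cycles detect the geometry instead. This also covers the case of bounded $\norm{\alpha}_2/\norm{\alpha}_\infty$.

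Signed four-cycles have been used for small latent spaces by Bangachev and Bresler \cite{BB25}, and in bounded dimension in \cite{MWX26}. Our variance bound is of the same kind as those in \cite{EM20,MWX26}. A related linearization of the anisotropic model, through Hermite polynomials, is used by Mao and Muthukumar \cite{MM26} to estimate the latent inner products.

For part (b), let $W(n,\alpha)=\big(\langle X_i,X_j\rangle/\norm{\alpha}_2\big)_{i<j}$, and let $M(n)$ be a standard Gaussian vector in $\RR^{\binom n2}$.

\begin{theorem}\label{thm: matrix}
For all $n\geq 2$ and all $\alpha$,
$$\TV(W(n,\alpha),M(n))\leq2n^{3/2}\left(\frac{\norm{\alpha}_4}{\norm{\alpha}_2}\right)^2.$$
\end{theorem}

As in \cite{BG18,EM20}, we expose one vertex at a time and use the chain rule for relative entropy. Before doing so, we replace every row whose conditional covariance is far from the identity by a fresh Gaussian vector. Markov's inequality pays for this change, and nearly singular matrices no longer occur. Discarding a rare event before bounding a divergence is a familiar device; see \cite{BBH21,BBH24} for uses in this subject. Unlike the intermediate result \cite[Theorem 4]{EM20}, Theorem \ref{thm: matrix} does not bound the relative entropy of $W(n,\alpha)$ itself. Theorem \ref{thm: main} does not require this.

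The proof of Theorem \ref{thm: main} is complete at the end of Section \ref{sec: lower}. Section \ref{sec: sharp} is a supplement, which derives the sharp form of (b).

\begin{theorem}[Brennan, Bresler and Huang]\label{thm: sharp}
Fix $p\in(0,1)$. If $\left(\frac{\norm{\alpha}_2}{\norm{\alpha}_3}\right)^6/n^3\to\infty$, then $\TV(W(n,\alpha),M(n))\to0$ and $\TV(G(n,p),G(n,p,\alpha))\to0$.
\end{theorem}

Here we keep the reduction of \cite{BBH24} to a Gaussian matrix with one spike. What we add is a short proof, by Mehler's formula, of the required estimate for that matrix.

\section{Preliminaries}
We write $\norm{\cdot}$ for the Euclidean norm of a vector and the Hilbert-Schmidt norm of a matrix, and $\phi$ for the standard Gaussian density on $\RR$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend at most on $p$ and may differ from line to line.

Rescaling $\alpha$ changes none of the statements, so we assume $\norm{\alpha}_2=1$. Put $s_3=\sum_k\alpha_k^3$ and $s_4=\sum_k\alpha_k^4$. Since $\norm{\alpha}_4\leq\norm{\alpha}_3\leq\norm{\alpha}_2$,
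\begin{equation}\label{eq: norms}
s_4\leq s_3^{4/3}\leq1.
\end{equation}
Abbreviate $D=D_\alpha$ and $t=t_{p,\alpha}$. Write $X_i=D^{1/2}g_i$, where the $g_i=(g_{i,k})_{k\leq d}$ are independent standard Gaussian vectors, and set
$$W_{ij}=\langle g_i,Dg_j\rangle,\qquad f(x)=\mathbf 1_{\{x\geq t\}}-p,\qquad\bar A_{ij}=f(W_{ij}).$$
As $\EE W_{12}^2=1$, Chebyshev's inequality gives $t^2\leq1/\min(p,1-p)$. Thus $|t|\leq C$.

Conditionally on $g_1,\dots,g_m$, the vector $(W_{i,m+1})_{i\leq m}$ is a linear image of $g_{m+1}$. Its conditional law is therefore
\begin{equation}\label{eq: conditional}
\mathcal N(0,\Id_m+\Delta_m),\qquad\text{where }\Delta_m=\big(\langle g_i,D^2g_j\rangle\big)_{i,j\leq m}-\Id_m.
\end{equation}
Since $\langle g_i,D^2g_j\rangle=\sum_k\alpha_k^2g_{i,k}g_{j,k}$, the entries of $\Delta_m$ are centered, with variance $2s_4$ on the diagonal and $s_4$ off it. So
\begin{equation}\label{eq: moments}
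\EE\Delta_m=0,\qquad\EE\norm{\Delta_m}^2=m(m+1)s_4.
\end{equation}

The next lemma describes how a Gaussian expectation depends on the covariance.

\begin{lemma}\label{lem: taylor}
Let $F:\RR^2\to[-1,1]$ be measurable, let $Z\sim\mathcal N(0,\Id_2)$, and let $Y\sim\mathcal N(0,\Id_2+\Delta)$, where $\Id_2+\Delta$ is positive semi-definite. Then, with an absolute implied constant,
$$\EE F(Y)=\EE F(Z)+\tfrac12\EE\big[F(Z)\left(\langle Z,\Delta Z\rangle-\Tr\Delta\right)\big]+O(\norm{\Delta}^2).$$
\end{lemma}
\begin{proof}
If $\norm{\Delta}>\frac12$, each of the three expectations is $O(\norm{\Delta}^2)$. On the ball $\norm{\Delta}\leq\frac12$, the eigenvalues of $\Id_2+\Delta$ lie in $[\frac12,\frac32]$. There the density
$$\rho_\Delta(z)=\frac{1}{2\pi\sqrt{\det(\Id_2+\Delta)}}\exp\left(-\tfrac12\langle z,(\Id_2+\Delta)^{-1}z\rangle\right)$$
is smooth in $\Delta$, and its second derivatives in $\Delta$ are bounded by $C(1+\norm{z}^4)e^{-\norm{z}^2/3}$. By Taylor's theorem,
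$$\rho_\Delta(z)=\rho_0(z)+\tfrac12\left(\langle z,\Delta z\rangle-\Tr\Delta\right)\rho_0(z)+O\left(\norm{\Delta}^2(1+\norm{z}^4)e^{-\norm{z}^2/3}\right).$$
Multiply by $F(z)$ and integrate.
\end{proof}

For a first application, take $F(z)=f(z_1)$ and $\Delta=\Delta_2$, and average over $g_1,g_2$. By \eqref{eq: conditional}, the left side becomes $\EE\bar A_{13}=0$. By \eqref{eq: moments}, the linear term vanishes and the error is $O(s_4)$. Hence
\begin{equation}\label{eq: a}
a:=\EE f(Z_1)=\PP(Z_1\geq t)-p\qquad\text{satisfies}\qquad|a|\leq Cs_4.
\end{equation}

Finally, we recall three textbook facts about the relative entropy $\Ent[\cdot||\cdot]$; see \cite{CT06}. Pinsker's inequality states that $\TV(X,Y)^2\leq\frac12\Ent[X||Y]$. Next, let $\gamma_m=\mathcal N(0,\Id_m)$. If $\Delta$ is symmetric, with eigenvalues $x_1,\dots,x_m$ and $\norm{\Delta}\leq\frac12$, then
\begin{equation}\label{eq: gaussian entropy}
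\Ent[\mathcal N(0,\Id_m+\Delta)||\gamma_m]=\frac12\sum_i\big(x_i-\ln(1+x_i)\big)\leq\frac12\norm{\Delta}^2.
\end{equation}
Lastly, let $R_m\in\RR^m$ be random vectors, and let $\mathcal F_m$ be a $\sigma$-algebra for which $R_1,\dots,R_{m-1}$ are measurable. The chain rule, followed by convexity of relative entropy, gives
\begin{equation}\label{eq: chain}
\Ent[(R_1,\dots,R_{n-1})||\gamma_1\otimes\dots\otimes\gamma_{n-1}]\leq\sum_{m=1}^{n-1}\EE\,\Ent[\mathrm{Law}(R_m|\mathcal F_m)||\gamma_m].
\end{equation}

\section{Estimates for a triangle and a four-cycle}
Here we estimate the means of $\tau_3$ and $\tau_4$ in $G(n,p,\alpha)$, namely
$$\mu_3=\EE[\bar A_{12}\bar A_{13}\bar A_{23}],\qquad\mu_4=\EE[\bar A_{13}\bar A_{23}\bar A_{14}\bar A_{24}].$$

\begin{theorem}\label{thm: means}
For every $\alpha$ with $\norm{\alpha}_2=1$,
$$\mu_3\geq cs_3-Cs_4\qquad\text{and}\qquad cs_4\leq\mu_4\leq Cs_4.$$
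Consequently, $\max(\mu_3,\mu_4)\geq cs_3$.
\end{theorem}

Both lower bounds come from the correlation of an edge with a single coordinate.

\begin{lemma}\label{lem: coordinate}
For every $k\leq d$, the number $\lambda_k:=\EE[\bar A_{12}\,g_{1,k}g_{2,k}]$ is at least $c\alpha_k$.
\end{lemma}
\begin{proof}
Let $\sigma=\norm{Dg_1}$ and $U=W_{12}/\sigma$. Given $g_1$, the variables $U$ and $g_{2,k}$ are jointly Gaussian and standard, with covariance $\alpha_kg_{1,k}/\sigma$. So $\EE[g_{2,k}|g_1,U]=\alpha_kg_{1,k}U/\sigma$. Since $\EE[f(\sigma U)U|g_1]=\phi(t/\sigma)$, we obtain
$$\lambda_k=\alpha_k\,\EE\left[g_{1,k}^2\,\frac{\phi(t/\sigma)}{\sigma}\right].$$
We have $\EE\sigma^2=1$ and $\EE\sigma^4=1+2s_4\leq3$, so the Paley-Zygmund inequality gives $\PP(\sigma^2\geq\frac12)\geq\frac{1}{4\EE\sigma^4}\geq\frac1{12}$. Each of the events $\{\sigma^2>36\}$ and $\{|g_{1,k}|<\frac1{36}\}$ has probability at most $\frac1{36}$. Thus, with probability at least $\frac1{36}$, we have both $\frac12\leq\sigma^2\leq36$ and $|g_{1,k}|\geq\frac1{36}$. On this event the integrand is at least $c$, because $|t|\leq C$. Elsewhere it is non-negative.
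\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: means}]
Define
$$h=h(g_1,g_2)=\EE[\bar A_{13}\bar A_{23}\,|\,g_1,g_2],$$
so that $\mu_3=\EE[\bar A_{12}h]$ and $\mu_4=\EE h^2$. In view of \eqref{eq: conditional}, we may apply Lemma \ref{lem: taylor} with $F(z)=f(z_1)f(z_2)$ and $\Delta=\Delta_2$. As $\EE f(Z_1)=a$ and $\EE[f(Z_1)Z_1]=\phi(t)$, it reads
$$h=a^2+\phi(t)^2\langle g_1,D^2g_2\rangle+\tfrac a2\,\EE[f(Z_1)(Z_1^2-1)]\,\Tr\Delta_2+O(\norm{\Delta_2}^2).$$
Put $\eps=|a|+\norm{\Delta_2}$. Together with \eqref{eq: moments} and \eqref{eq: a}, this shows
\begin{equation}\label{eq: key}
h=\phi(t)^2\langle g_1,D^2g_2\rangle+O(\eps^2),\qquad\EE\eps^2\leq Cs_4.
\end{equation}

\emph{Lower bound for the triangle.} Multiply \eqref{eq: key} by $\bar A_{12}$ and take expectations. By Lemma \ref{lem: coordinate},
$$\mu_3=\phi(t)^2\sum_k\alpha_k^2\lambda_k+O(s_4)\geq cs_3-Cs_4.$$

\emph{Lower bound for the four-cycle.} Let $u_k=\EE[\bar A_{13}\,g_{1,k}|g_3]$. Conditioning on $g_3$, and then using the Cauchy-Schwarz inequality,
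$$\EE[h\,g_{1,k}g_{2,k}]=\EE[\bar A_{13}\,g_{1,k}\cdot\bar A_{23}\,g_{2,k}]=\EE u_k^2\geq\big(\EE[u_k\,g_{3,k}]\big)^2=\lambda_k^2.$$
The variables $g_{1,k}g_{2,k}$, $k\leq d$, are orthonormal. So Bessel's inequality and Lemma \ref{lem: coordinate} give $\mu_4=\EE h^2\geq\sum_k\lambda_k^4\geq cs_4$.

\emph{Upper bound for the four-cycle.} The number $\langle g_1,D^2g_2\rangle$ is an entry of $\Delta_2$, and $|h|\leq1$. By \eqref{eq: key}, $|h|\leq\min(1,\eps+C\eps^2)\leq C\eps$. Therefore $\mu_4\leq Cs_4$.

The two lower bounds yield $cs_3\leq\mu_3+C\mu_4$, which implies the last assertion.
\end{proof}

\noindent{\it Remark:} Since $s_4\leq\norm{\alpha}_\infty s_3$, we have $\mu_3\geq cs_3$ as soon as $\norm{\alpha}_2/\norm{\alpha}_\infty\geq C$. In this range, which is that of the triangle estimate in \cite{EM20}, the proof below works with signed triangles alone.

\section{Proof of Theorem \ref{thm: cycles}}
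Using Theorem \ref{thm: means}, choose $\ell\in\{3,4\}$ with $\mu_\ell\geq cs_3$. The variance of $\tau_\ell(G(n,p,\alpha))$ is the average of $\mathrm{Cov}(\chi_\Gamma,\chi_{\Gamma'})$ over all ordered pairs of $\ell$-cycles. There are three kinds of pairs.
\begin{itemize}
\item Cycles with no common vertex are independent.
\item Pairs with the same vertex set form a fraction $\binom n\ell^{-1}\leq Cn^{-3}$ of all pairs, and have covariance at most $1$.
\item The remaining pairs form a fraction at most $\ell^2/n$. For such a pair, pick a vertex $v$ lying only on $\Gamma$ and a vertex $v'$ lying only on $\Gamma'$. In the product $\chi_\Gamma\chi_{\Gamma'}$, the vector $g_v$ enters exactly two factors, and $g_{v'}$ enters exactly two others. Integrating out these two vectors replaces the four factors by $h(g_i,g_j)h(g_{i'},g_{j'})$, where $i,j$ are the neighbors of $v$ on $\Gamma$, and $i',j'$ are those of $v'$ on $\Gamma'$. All other factors are bounded by $1$ in absolute value. By the Cauchy-Schwarz inequality,
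$$\mathrm{Cov}(\chi_\Gamma,\chi_{\Gamma'})=\EE[\chi_\Gamma\chi_{\Gamma'}]-\mu_\ell^2\leq\EE h^2=\mu_4\leq Cs_4.$$
\end{itemize}
Thus $\tau_\ell(G(n,p,\alpha))$ has mean $\mu_\ell$ and variance at most $C(n^{-3}+s_4/n)$. In $G(n,p)$ the variables $\chi_\Gamma$ are centered and pairwise uncorrelated, so $\tau_\ell(G(n,p))$ has mean $0$ and variance at most $Cn^{-3}$.

Consider the test which accepts $H_1$ when $\tau_\ell\geq\mu_\ell/2$, and put $\delta=1/(ns_3^{2/3})$. By Chebyshev's inequality and \eqref{eq: norms}, the two error probabilities of this test sum to at most
$$C\left(\frac1{n^3s_3^2}+\frac{s_4}{ns_3^2}\right)\leq C(\delta^3+\delta).$$
If $\delta\leq1$, the total variation distance is therefore at least $1-C\delta$. If $\delta>1$, that bound is trivial. This proves Theorem \ref{thm: cycles}. The hypothesis of Theorem \ref{thm: main}(a) says exactly that $\delta\to0$, so part (a) follows.\qed

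\section{Proof of the lower bound}\label{sec: lower}
We now turn to the impossibility of detection. Write $W=W(n,\alpha)$ and $M=M(n)$.

\begin{proof}[Proof of Theorem \ref{thm: matrix}]
We may assume $n^3s_4\leq1$. By \eqref{eq: moments},
$$S:=\sum_{m=1}^{n-1}\EE\norm{\Delta_m}^2=\frac{n^3-n}{3}\,s_4.$$
Let $V_m\sim\gamma_m$ be independent of each other and of the $g_i$. Define $W'=(R_1,\dots,R_{n-1})$ by
$$R_m=\begin{cases}(W_{i,m+1})_{i\leq m}&\text{if }\norm{\Delta_m}\leq\frac12,\\ V_m&\text{otherwise.}\end{cases}$$
Markov's inequality and a union bound give $\PP(W'\neq W)\leq4S$.

Let $\mathcal F_m$ be generated by $g_1,\dots,g_m$ and $V_1,\dots,V_{m-1}$. It determines $\Delta_m$ and $R_1,\dots,R_{m-1}$. By \eqref{eq: conditional}, the law of $R_m$ given $\mathcal F_m$ is $\mathcal N(0,\Id_m+\Delta_m)$ if $\norm{\Delta_m}\leq\frac12$, and is $\gamma_m$ otherwise. So \eqref{eq: gaussian entropy} and \eqref{eq: chain} give $\Ent[W'||M]\leq S/2$. By Pinsker's inequality,
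\[
\TV(W,M)\leq4S+\tfrac12\sqrt S\leq2\sqrt{n^3s_4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(b)]
Thresholding every coordinate at $t$ turns $W$ into $G(n,p,\alpha)$, and turns $M$ into $G(n,p+a)$. The latter can be coupled with $G(n,p)$ so that each edge differs with probability $|a|$. By \eqref{eq: a},
\begin{equation}\label{eq: threshold}
\TV(G(n,p),G(n,p,\alpha))\leq\TV(W,M)+Cn^2s_4.
\end{equation}
The hypothesis says that $n^3s_4\to0$. By Theorem \ref{thm: matrix}, the right side then tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{thm: sharp}}\label{sec: sharp}
Let $N=\binom n2$, and let $H_\beta$, $\beta\in\{0,1,\dots\}^N$, be the orthonormal Hermite polynomials for $\gamma_N$. The degree of $H_\beta$ is $|\beta|=\sum_i\beta_i$. For $z\in\RR^N$ and $0\leq u<1$, let $K_u(z,\cdot)$ be the density of $uz+\sqrt{1-u^2}M$ with respect to $\gamma_N$. Mehler's formula (see \cite[Chapter 4]{J97}) states that
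\begin{equation}\label{eq: mehler}
K_u(z,w)=\frac{1}{(1-u^2)^{N/2}}\exp\left(\frac{2u\langle z,w\rangle-u^2(\norm{z}^2+\norm{w}^2)}{2(1-u^2)}\right)=\sum_\beta u^{|\beta|}H_\beta(z)H_\beta(w).
\end{equation}

For $x\in\RR^n$ put $\xi(x)=(x_ix_j)_{i<j}$. The following is the spiked matrix lemma of \cite{BBH24}, in the range that we need. Expanding a likelihood ratio in Hermite polynomials and bounding its second moment for a truncated spike are both standard techniques \cite{KWB19,PWBM18}. The point here is that the terms of degree one and two nearly vanish. A crude bound at one value of $u$ therefore gives the sharp bound at smaller values.

\begin{lemma}\label{lem: spike}
Let $x\sim\gamma_n$ be independent of $M$, and let $n^{-3/2}\leq u\leq1$. Then
$$\TV\left(u\,\xi(x)+\sqrt{1-u^2}M,\ M\right)\leq Cn^{3/2}u^3.$$
\end{lemma}
\begin{proof}
Put $r=\frac1{10n}$. We may assume $u^2\leq r$, since otherwise the bound is trivial. Let $y=x\mathbf 1_{\{\norm{x}^2\leq4n\}}$. Then
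$$\PP(y\neq x)\leq e^{-n}\,\EE e^{\norm{x}^2/4}=e^{-n}2^{n/2}\leq e^{-n/2}.$$
Set $\theta_\beta=\EE H_\beta(\xi(y))$. Because $y$ is bounded, so is $\sum_\beta s^{|\beta|}H_\beta(\xi(y))^2=K_s(\xi(y),\xi(y))$ for each $0\leq s<1$. This justifies the termwise integrations below. By \eqref{eq: mehler}, the vector $Y=u\,\xi(y)+\sqrt{1-u^2}M$ has density $\sum_\beta u^{|\beta|}\theta_\beta H_\beta$ with respect to $\gamma_N$. The Cauchy-Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq: split}
4\,\TV(Y,M)^2\leq\sum_{\beta\neq0}u^{2|\beta|}\theta_\beta^2\leq\sum_{1\leq|\beta|\leq2}\theta_\beta^2+\left(\frac{u^2}{r}\right)^3\sum_\beta r^{|\beta|}\theta_\beta^2.
\end{equation}

Like $M$, the vector $\xi(x)$ is centered and has identity covariance. So $\EE H_\beta(\xi(x))=0$ when $1\leq|\beta|\leq2$, and for such $\beta$,
$$\theta_\beta^2=\Big(\EE\big[\big(H_\beta(0)-H_\beta(\xi(x))\big)\mathbf 1_{\{y\neq x\}}\big]\Big)^2\leq C\,\PP(y\neq x).$$
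Thus the first sum on the right of \eqref{eq: split} is at most $Cn^4e^{-n/2}$.

For the second sum, let $(x',y')$ be an independent copy of $(x,y)$. We have $2\langle\xi(y),\xi(y')\rangle\leq\langle y,y'\rangle^2\leq\langle y,x'\rangle^2$ and $(1-r^2)^{-N/2}\leq2$. Using \eqref{eq: mehler} again, and integrating over $x'$,
$$\sum_\beta r^{|\beta|}\theta_\beta^2=\EE K_r(\xi(y),\xi(y'))\leq2\,\EE e^{r\langle y,x'\rangle^2}=2\,\EE\left(1-2r\norm{y}^2\right)^{-1/2}\leq2\sqrt5.$$
The distance in the lemma is therefore at most $e^{-n/2}+Cn^2e^{-n/4}+Cn^{3/2}u^3$. The last term absorbs the other two, since $n^{3/2}u^3\geq n^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Following \cite{BBH24}, we treat the small entries of $\alpha$ together and then add the large ones one by one. By hypothesis $\eta:=n^{3/2}s_3\to0$, so assume $\eta\leq\frac12$. Arrange $\alpha$ in increasing order, and let $\alpha_1,\dots,\alpha_j$ be the entries that are at most $n^{-3/2}$. Then
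$$\sum_{k>j}\alpha_k^2\leq n^{3/2}s_3\leq\frac12,\qquad\sum_{k\leq j}\alpha_k^4\leq n^{-3/2}s_3=\frac{\eta}{n^3}.$$
For $k\geq j$, put $v_k=(\alpha_1^2+\dots+\alpha_k^2)^{1/2}$, so that $\frac12\leq v_k^2\leq1$, and let $W^k=W(n,(\alpha_1,\dots,\alpha_k))$. Theorem \ref{thm: matrix} gives $\TV(W^j,M)\leq4\sqrt\eta$.

For $k>j$ we have
$$W^k=u\,\xi(x)+\sqrt{1-u^2}\,W^{k-1},$$
where $x=(g_{i,k})_{i\leq n}$ is independent of $W^{k-1}$, and $u=\alpha_k/v_k$ lies between $n^{-3/2}$ and $\sqrt2\alpha_k$. Replacing $W^{k-1}$ by $M$ in this expression changes its law by at most $\TV(W^{k-1},M)$. Hence, by Lemma \ref{lem: spike},
$$\TV(W^k,M)\leq\TV(W^{k-1},M)+Cn^{3/2}\alpha_k^3.$$
Summing over $k$ yields $\TV(W,M)\leq4\sqrt\eta+C\eta\to0$. Finally, $n^2s_4\leq\eta^{4/3}\to0$ by \eqref{eq: norms}, so \eqref{eq: threshold} gives the statement about graphs.
\end{proof}

\end{document}
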